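\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\perf}{\mathrm{perf}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\rank}{rank}

\title{Images of polynomial maps over infinite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a polynomial map from an infinite field to itself can omit exactly one value, which answers a question of Lampe. In fact, over any imperfect field of characteristic $p$ whose absolute Galois group is a nontrivial pro-$\ell$ group with $\ell\neq p$, every cofinite set is the image of a polynomial. We also construct fields $K$ of characteristic $0$ which admit a polynomial bijection $K\times K\to K$.
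\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Our first result is an example of a polynomial which takes every value but one.

\begin{theorem}\label{thm:example}
Let $k$ be a field of characteristic $p>0$ and let $\ell\neq p$ be a prime. Let $K$ be the fixed field, in a separable closure of $k(t)$, of an $\ell$-Sylow subgroup of the absolute Galois group of $k(t)$. The polynomial
\[
    f(x)=(x^p-t)(x^\ell-t)
\]
maps $K$ onto $K\setminus\{0\}$.
\end{theorem}

Lampe \cite{Lampe} asked in 2009 whether there is an infinite field $K$ and a polynomial $f\in K[x]$ such that $K\setminus f(K)$ is finite and nonempty. The same problem appears in the survey of Bary-Soroker and Fehm \cite[\S6.2]{BF}. Theorem \ref{thm:example} shows that the answer is yes, in every positive characteristic. The earlier results, which we recall below, all give conditions under which no such polynomial exists. We also prove the following stronger statement, in which the omitted set may be chosen freely.

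\begin{theorem}\label{thm:cofinite}
Let $K$ be a field whose absolute Galois group is a pro-$\ell$ group, where $\ell$ is a prime different from the characteristic of $K$. The following are equivalent.
\begin{enumerate}
    \item\label{item:neither} $K$ is neither perfect nor separably closed.
    \item\label{item:some} There exists $f\in K[x]$ such that $K\setminus f(K)$ is finite and nonempty.
    \item\label{item:all} For every finite set $S\subset K$ there exists $f\in K[x]$ such that $f(K)=K\setminus S$.
\end{enumerate}
\end{theorem}

\begin{remark}
Our one variable examples depend on inseparability. We do not settle the variant of Lampe's question in which $K$ is required to be perfect, and in particular we give no one variable example in characteristic $0$.
\end{remark}

A second group of problems about the values of polynomials concerns maps $K\times K\to K$. Friedman asked whether a polynomial can induce an injection $\mathbf{Q}\times\mathbf{Q}\to\mathbf{Q}$ (see \cite{Cornelissen,Poonen}), and a well known variant asks for a bijection. In characteristic $2$ inseparability again provides examples, as $x^2+ty^2$ is a bijection $\mathbf{F}_2(t)^2\to\mathbf{F}_2(t)$. Here we are able to treat characteristic $0$ as well, and again we can prescribe the omitted set.

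\begin{theorem}\label{thm:bijection}
Let $k$ be a field of characteristic $0$ and let $S\subset k$ be any subset. There exists a regular field extension $K/k$ and a polynomial $f\in K[x,y]$ which induces a bijection
\[
    K\times K\to K\setminus S.
\]
In particular, every field of characteristic $0$ is contained in a field $K$ which admits a polynomial bijection $K\times K\to K$.
\end{theorem}

The field $K$ has infinite transcendence degree over $k$, so this does not decide the problem for $\mathbf{Q}$. It does show that bijections cannot be ruled out by an argument which is valid over all fields of characteristic $0$.

The proof of Theorem \ref{thm:example} is short. If the absolute Galois group of $K$ is a pro-$\ell$ group, then a polynomial $f$ of degree prime to $\ell$ is surjective on the perfect closure of $K$. A purely inseparable root of $f-a$ which does not lie in $K$ is a multiple root, so only critical values of $f$ can be omitted. It remains to arrange that one of them is. For Theorem \ref{thm:cofinite} we must control several fibers at once. We do this by letting the omitted values coalesce, and then deforming along a fiber product of \'etale maps to the affine line.

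For Theorem \ref{thm:bijection} we take a generic polynomial of large degree, and repeatedly adjoin to the ground field the generic point of a fiber which has no rational point. The main work is to show that this never puts a second point in any fiber. We bound the height of a pair of points with the same value by differentiating with respect to the coefficients of the polynomial. This is a form of the variational method of Clemens \cite{Clemens}, Ein \cite{Ein}, and Voisin \cite{Voisin}. The bound is strong enough to force the two points to be given by linear forms, and a dimension count then finishes the argument.

We now describe the earlier work on these problems. Koenigsmann showed that an irreducible separable polynomial of degree at least $2$ over an ample field omits infinitely many values; his argument is given in \cite[\S6.2]{BF} in connection with Podewski's conjecture on minimal fields. Kosters \cite{Kosters} proved that over a perfect ample field every nonsurjective polynomial omits infinitely many values. Bary-Soroker, Geyer, and Jarden \cite{BGJ} reached the same conclusion over any ample field when $f$ has no root in the perfect closure $K^{\perf}$, and over any infinite field when all roots of $f$ lie in $K^{\perf}\setminus K$. Our examples have roots of both kinds, and so belong to the case which these theorems leave open. For odd $p$ and $\ell=2$, the degree in Theorem \ref{thm:example} is the smallest possible over an ample field (Remark \ref{rem:degree}).

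In two variables, Cornelissen \cite{Cornelissen} constructed polynomial injections over function fields, and Poonen \cite{Poonen} obtained them over number fields assuming the Bombieri--Lang conjecture. Under the same conjecture, Bresciani \cite{Bresciani}, completing a strategy of Tao, proved that there is no polynomial bijection $\mathbf{Q}\times\mathbf{Q}\to\mathbf{Q}$. We know of no previous example of a polynomial bijection in characteristic $0$. The device of enlarging a field while keeping a given variety free of new points has been used by Srinivasan \cite{Srinivasan} and Johnson--Ye \cite{JY} for curves, and by Szachniewicz--Ye \cite{SY} in higher dimensions.

\subsection{Organization of this paper}

Section \ref{sec:pro-l} contains the facts about fields with pro-$\ell$ Galois group which are needed for the one variable results. Section \ref{sec:generic}, which is independent of it, studies the values of a generic polynomial in two variables on function fields of curves. The three theorems above are proved in \S\ref{sec:proofs}.

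\subsection{Notations}

We write $\overline{K}$ for an algebraic closure of a field $K$, and $K^{\perf}\subset\overline{K}$ for the perfect closure. A \emph{curve} over $K$ is a separated geometrically integral $K$-scheme of finite type and dimension $1$. Following Pop \cite{Pop}, who uses the word large, we call $K$ \emph{ample} if every smooth curve over $K$ with a $K$-point has infinitely many $K$-points. An extension $K/k$ of fields of characteristic $0$ is \emph{regular} if every element of $K$ which is algebraic over $k$ lies in $k$.

If $L/K$ is a finite Galois extension and $Q\in L[x]$, then the \emph{conjugates} of $Q$ are the polynomials $\sigma Q$, indexed by $\sigma\in\operatorname{Gal}(L/K)$. Their product is denoted $\Nm(Q)\in K[x]$.

\section{Polynomials over fields with pro-$\ell$ Galois group}\label{sec:pro-l}

In this section we give a criterion for a value to be attained and a criterion for it to be omitted. Let $K$ be a field and let $\ell$ be a prime. Note that the absolute Galois group of $K$ is a pro-$\ell$ group exactly when the degree of every finite separable extension of $K$ is a power of $\ell$.

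\begin{lemma}\label{lem:critical}
Suppose that the absolute Galois group of $K$ is a pro-$\ell$ group, and let $f\in K[x]$ have degree prime to $\ell$. If $a\in K\setminus f(K)$, then there exists $\alpha\in K^{\perf}\setminus K$ such that $f(\alpha)=a$ and $f'(\alpha)=0$.
\end{lemma}
\begin{proof}
The polynomial $f-a$ has an irreducible factor $g$ of degree prime to $\ell$. The separable degree of $g$ is a power of $\ell$ which divides $\deg g$, so it is equal to $1$. Thus $g$ has a single root $\alpha\in\overline{K}$, and $\alpha\in K^{\perf}$. Since $a\notin f(K)$ we have $\alpha\notin K$, so $\deg g>1$. Therefore $\alpha$ is a multiple root of $f-a$.
\end{proof}

The next result is due to Colliot-Th\'el\`ene \cite{CT} and Jarden \cite{Jarden}. We include the proof, since it is important for us that $K$ need not be perfect.

\begin{lemma}\label{lem:ample}
If the absolute Galois group of $K$ is a pro-$\ell$ group, then $K$ is ample.
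\end{lemma}
\begin{proof}
Let $C$ be the regular projective model of a smooth curve over $K$ with a $K$-point $P$. Choose a large integer $n$ which is prime to $\ell$ and invertible in $K$. By Riemann--Roch there is a function on $C$ with pole divisor $nP$. The resulting morphism $C\to\mathbf{P}^1$ has degree $n$, so it is separable, and its fiber over all but finitely many $a\in K$ is \'etale. The degrees of the points in such a fiber are powers of $\ell$ with sum $n$, so one of them is $1$. The assumption on the Galois group implies that $K$ is infinite, and hence so is $C(K)$.
\end{proof}

Over an ample field, one way of having no root persists under deformation. This is a version for several polynomials of the argument of Koenigsmann mentioned in \S\ref{sec:intro}.

\begin{proposition}\label{prop:deform}
Let $K$ be an ample field and let $L/K$ be a Galois extension of degree $\ell$. Let $R_1,\dots,R_n\in K[z,x]$ be monic of positive degree in $x$. Suppose that for each $i$ we have $R_i(0,x)=\Nm(Q_i)$, where $Q_i\in L[x]$ is monic and has pairwise coprime conjugates. There are infinitely many $\varepsilon\in K$ such that none of the polynomials $R_i(\varepsilon,x)$ has a root in $K$.
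\end{proposition}
\begin{proof}
Let $A_e$ be the affine space over $K$ of monic polynomials of degree $e$. In the Weil restriction of $(A_e)_L$ to $K$, let $U_e$ be the open subscheme of polynomials with pairwise coprime conjugates. We claim that $\Nm:U_e\to A_{\ell e}$ is \'etale. After base change to $L$, this is the map which sends an $\ell$-tuple $(G_\sigma)$ of pairwise coprime monic polynomials to their product. Its differential is
\[
    (H_\sigma)\mapsto\sum_\sigma H_\sigma\prod_{\rho\neq\sigma}G_\rho,\qquad \deg H_\sigma<e,
\]
which is bijective by the Chinese remainder theorem.

Set $e_i=\deg Q_i$, and regard $R_i$ as a morphism $\mathbf{A}^1\to A_{\ell e_i}$. Let $Y_i\to\mathbf{A}^1$ be the pullback of $U_{e_i}$, and put
\[
    Y=Y_1\times_{\mathbf{A}^1}\cdots\times_{\mathbf{A}^1}Y_n.
\]
Then $Y\to\mathbf{A}^1$ is \'etale and of finite type, and $(Q_1,\dots,Q_n)$ is a $K$-point of $Y$ over $0$. The connected component through this point is smooth and has a $K$-point, so it is geometrically integral. As $K$ is ample, $Y(K)$ is infinite, and therefore has infinite image in $K$.

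Let $\varepsilon$ be in this image. Each $R_i(\varepsilon,x)$ is then the norm of a polynomial $Q$ with pairwise coprime conjugates. A root of $R_i(\varepsilon,x)$ in $K$ would be a root of one conjugate of $Q$, and hence of all of them, which is impossible.
\end{proof}

We end this section by stating the known obstructions. Part (1) is the case of \cite{BGJ} in which the finite morphism is a self map of $\mathbf{A}^1$, and for perfect $K$ it is the theorem of \cite{Kosters}. Part (2) is also proved in \cite{BGJ}.

\begin{theorem}[Kosters, Bary-Soroker--Geyer--Jarden]\label{thm:BGJ}
Let $K$ be an infinite field and let $f\in K[x]$ be nonconstant. The set $K\setminus f(K)$ is infinite in each of the following cases.
\begin{enumerate}
    \item $K$ is ample and $f$ has no root in $K^{\perf}$.
    \item Every root of $f$ in $\overline{K}$ lies in $K^{\perf}\setminus K$.
\end{enumerate}
\end{theorem}

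\begin{remark}\label{rem:degree}
Suppose that $K$ is ample and that $K\setminus f(K)$ is finite and contains $0$. By Theorem \ref{thm:BGJ}, $f$ has a root in $K^{\perf}\setminus K$ and a root outside $K^{\perf}$. Thus $K$ has characteristic $p>0$, and $f$ has distinct irreducible factors of degrees at least $p$ and at least $2$. It follows that $\deg f\geq p+2$.
\end{remark}

\section{The generic polynomial on function fields of curves}\label{sec:generic}

Throughout this section $k$ is a field of characteristic $0$ and $d\geq 56$ is an integer. Let $I$ be the set of pairs $(i,j)$ of nonnegative integers with $1\leq i+j\leq d$. We take independent indeterminates $t_{ij}$ indexed by $I$, and set
\[
    k_0=k(t_{ij}:(i,j)\in I),\qquad \Phi=\sum_{(i,j)\in I}t_{ij}x^iy^j\in k_0[x,y].
\]
We will show that $\Phi$ is injective on $k_0^2$, and that it remains injective after certain field extensions.

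Let $X$ be a smooth projective curve over an algebraically closed field $K\supset k$, and let $P=(x_0,y_0)$ and $P'=(x_1,y_1)$ be elements of $K(X)^2$. The \emph{pole divisor} of $(P,P')$ is the smallest effective divisor $A$ on $X$ such that $x_0,y_0,x_1,y_1\in H^0(X,\cO_X(A))$. The \emph{height} $h(P,P')$ is the degree of $A$. It is zero exactly when $P$ and $P'$ are both \emph{constant}, that is, lie in $K^2$.

The following inequality is the main result of this section. We write $e_{ij}$ for the standard basis of $\cO_X^I$.

\begin{proposition}\label{prop:height}
Let $\gamma\geq 0$, and let $\cE$ be a vector bundle on $X$ containing $\cO_X^I$ such that $\cE/\cO_X^I$ is either zero or invertible of degree at most $\gamma$. Let $\delta:\cO_X\to\cE$ be a $k$-derivation, and let $\Psi=\sum_{(i,j)\in I}b_{ij}x^iy^j$, where the $b_{ij}\in K(X)$ satisfy $\delta b_{ij}=e_{ij}$. If $P,P'\in K(X)^2$ are distinct and $\Psi(P)=\Psi(P')$, then
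\[
    (d-16)\,h(P,P')\leq\gamma.
\]
\end{proposition}
\begin{proof}
Let $A$ be the pole divisor of $(P,P')$ and put $h=\deg A$. By symmetry we may assume that $x_0\neq x_1$. Consider the nonzero rational section
\[
    \eta=\sum_{(i,j)\in I}(x_0^iy_0^j-x_1^iy_1^j)e_{ij}
\]
of $\cO_X^I$, and let $\cL\subset\cO_X^I$ be the saturated line subbundle which it spans. Let $\cF\subset\cE$ be the saturated subbundle spanned by $\delta x_0,\delta y_0,\delta x_1,\delta y_1$. Applying $\delta$ to the equation $\Psi(P)=\Psi(P')$ expresses $\eta$ as a $K(X)$-linear combination of these four elements, so $\cL\subset\cF$.

A derivation increases the order of a pole by at most one, so these four elements are global sections of $\cE(2A)$. If $r\leq 4$ is the rank of $\cF$, then $r$ of them define an injection $\cO_X(-2A)^r\to\cF$. Hence
\begin{equation}\label{eq:lower}
    \deg\cF\geq -8h.
\end{equation}

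\begin{claim}\label{claim:line}
We have $\deg\cL\leq-(d-2)h$.
\end{claim}
\begin{proof}
Let $v$ be the valuation at a closed point of $X$, let $a_v$ be the multiplicity of $A$ at this point, and let $m_v$ be the least valuation of a coordinate of $\eta$. Then $\deg\cL=\sum_vm_v$. As $\sum_v v(x_0-x_1)=0$, it is enough to show that
\[
    m_v\leq v(x_0-x_1)-(d-2)a_v.
\]
If $a_v=0$, this holds because $x_0-x_1$ is a coordinate of $\eta$. Suppose that $a_v>0$. After possibly exchanging $P$ and $P'$, we may choose $(w_0,w_1)$ equal to $(x_0,x_1)$ or to $(y_0,y_1)$ so that $v(w_0)=-a_v$. We have
\[
    w_0^{d-1}(x_0-x_1)=(x_0w_0^{d-1}-x_1w_1^{d-1})-x_1(w_0^{d-1}-w_1^{d-1}),
\]
and both expressions in parentheses on the right are coordinates of $\eta$. Taking valuations gives $v(x_0-x_1)-(d-1)a_v\geq m_v-a_v$, as required.
\end{proof}

\begin{claim}\label{claim:quotient}
A subsheaf of $\cO_X^I/\cL$ of rank $s$ has degree at most $2sh$.
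\end{claim}
\begin{proof}
The $K(X)$-linear relations among the coordinates of $\eta$ are exactly the vectors $(G_{ij})_{(i,j)\in I}$ formed by the coefficients, other than the constant term, of a polynomial $G\in K(X)[x,y]$ of degree at most $d$ which vanishes at $P$ and $P'$. Two such polynomials are
\[
    G_1=(x_1-x_0)(y-y_0)-(y_1-y_0)(x-x_0),\qquad G_2=(x-x_0)(x-x_1).
\]
Dividing any such $G$ by $G_1$ with respect to $y$ leaves a polynomial in $x$ which vanishes at $x_0$ and $x_1$. Thus $G$ is a linear combination of monomial multiples of $G_1$ and $G_2$ of degree at most $d$. The coefficients of these multiples are sections of $\cO_X(2A)$. They therefore define a map $\cO_X^I\to\cO_X(2A)^M$, for some $M$, with kernel $\cL$. The claim follows, as a subsheaf of $\cO_X^M$ has degree at most $0$.
\end{proof}

The sheaf $(\cF\cap\cO_X^I)/\cL$ has rank at most $3$, so by Claim \ref{claim:quotient} it has degree at most $6h$. The sheaf $\cF/(\cF\cap\cO_X^I)$ embeds in $\cE/\cO_X^I$, so it has degree at most $\gamma$. Together with Claim \ref{claim:line}, this gives
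\[
    \deg\cF\leq-(d-2)h+6h+\gamma.
\]
Comparing with \eqref{eq:lower} yields the result.
\end{proof}

We apply this inequality in two situations.

\begin{corollary}\label{cor:genus}
Let $X$ be a smooth projective curve of genus $g$ over an algebraically closed field $K\supset k_0$. If $P,P'\in K(X)^2$ are distinct and $\Phi(P)=\Phi(P')$, then
\[
    (d-16)\,h(P,P')\leq\max(0,2g-2).
\]
\end{corollary}
\begin{proof}
As we are in characteristic $0$, the derivations $\partial/\partial t_{ij}$ extend to $K$. They define a $K$-linear map $\Omega^1_{K/k}\to K^I$ which sends $dt_{ij}$ to $e_{ij}$. Since $X$ is smooth over $K$, the sequence
\[
    0\to\Omega^1_{K/k}\otimes_K\cO_X\to\Omega^1_{X/k}\to\Omega^1_{X/K}\to 0
\]
is exact. Its pushout along our map is an extension $\cE$ of $\Omega^1_{X/K}$ by $\cO_X^I$, and the universal derivation induces a $k$-derivation $\delta:\cO_X\to\cE$ with $\delta t_{ij}=e_{ij}$. We conclude by Proposition \ref{prop:height}.
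\end{proof}

\begin{corollary}\label{cor:base}
The polynomial $\Phi$ is injective on $k_0^2$.
\end{corollary}
\begin{proof}
Suppose that $P,P'\in k_0^2$ are distinct and that $\Phi(P)=\Phi(P')$. They do not both lie in $k^2$, since the $t_{ij}$ are linearly independent over $k$. So one of their coordinates depends on some variable $t_\nu$. Consider the $k$-embedding $k_0\to\overline{k_0}(\tau)$ which sends $t_\nu$ to $t_\nu+\tau$ and fixes the other variables. We regard the target as the function field of $X=\mathbf{P}^1_{\overline{k_0}}$. The images of $P$ and $P'$ are distinct and form a pair of positive height.

Extend each $\partial/\partial t_{ij}$ to a derivation of $\overline{k_0}(\tau)$ which kills $\tau$. Together these define a derivation $\delta:\cO_X\to\cO_X^I$, and the images $b_{ij}$ of the $t_{ij}$ satisfy $\delta b_{ij}=e_{ij}$. This contradicts Proposition \ref{prop:height} with $\cE=\cO_X^I$ and $\gamma=0$.
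\end{proof}

We will next take $X$ to be a fiber of $\Phi$. We need a classical fact about linear series of small degree on plane curves.

\begin{lemma}\label{lem:plane}
Let $C\subset\mathbf{P}^2$ be a smooth projective curve of degree $d$ over an algebraically closed field of characteristic $0$. If $A$ is a base point free divisor on $C$ with $0<\deg A\leq 2d-5$, then there is an injection $\cO_C(A)\to\cO_C(1)$.
\end{lemma}
\begin{proof}
Let $\Gamma\in|A|$ be a general member, which is reduced by Bertini's theorem. It suffices to show that $\Gamma$ lies on a line. The canonical series of $C$ is cut out by the curves of degree $d-3$. As $h^0(\Gamma)\geq 2$, Riemann--Roch shows that $\Gamma$ fails to impose independent conditions on these curves. A set of at most $2n+1$ points in the plane which fails to impose independent conditions on curves of degree $n$ contains $n+2$ collinear points \cite[Proposition 1]{EGH}. Hence some line contains at least $d-1$ points of $\Gamma$.

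At most $d-4$ points of $\Gamma$ lie off this line. Suppose that $Q$ is one of them. Adding further lines, we obtain a curve of degree $d-3$ which contains $\Gamma-Q$ but not $Q$. By Riemann--Roch, $Q$ is then a base point of $|\Gamma|$, contrary to our assumption.
\end{proof}

Let $F(x,y,z)$ be the homogenization of $\Phi$. Given a field $K\supset k_0$ and $a\in K$, we let $C_a\subset\mathbf{P}^2_K$ be the subscheme defined by $F=az^d$. When $C_a$ is smooth we write $\xi=(x/z,y/z)\in K(C_a)^2$, so that $\Phi(\xi)=a$.

\begin{proposition}\label{prop:rigid}
Let $K\supset k_0$ be algebraically closed and let $a\in K$ be such that $C_a$ is smooth. Suppose that $P,P'\in K(C_a)^2$ are distinct and that $\Phi(P)=\Phi(P')$. If $P$ is not constant, then $P=\xi$.
\end{proposition}
\begin{proof}
The pole divisor $A$ of $(P,P')$ is base point free and has positive degree. By Corollary \ref{cor:genus} we have
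\[
    \deg A\leq\frac{d(d-3)}{d-16}\leq 2d-5.
\]
By Lemma \ref{lem:plane} there are linear forms $L_0,\dots,L_4$, with $L_0\neq 0$, such that $P=(L_1/L_0,L_2/L_0)$ and $P'=(L_3/L_0,L_4/L_0)$. Define linear maps $\alpha,\beta:K^3\to K^3$ by $\alpha=(L_1,L_2,L_0)$ and $\beta=(L_3,L_4,L_0)$. The form $F\circ\alpha-F\circ\beta$ vanishes on $C_a$, so it is equal to $\lambda(F-az^d)$ for some $\lambda\in K$. In terms of the linear operator
\[
    T(G)=G\circ\alpha-G\circ\beta-\lambda G
\]
on forms of degree $d$, this says that $T(F)=-\lambda az^d$.

We view this identity as a system of linear equations for the $t_{ij}$. Its coefficients lie in the field generated over $k$ by $a$, $\lambda$, and the $15$ coefficients of the $L_i$. This field has transcendence degree at most $17$, and the $t_{ij}$ are algebraically independent over $k$, so the system has rank at most $17$. The only monomial which does not occur in $F$ is $z^d$. We conclude that $\rank T\leq 18$.

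Now assume that $P\neq\xi$, so that $\alpha$ is not a scalar. As $P$ is not constant, $\alpha$ has rank at least $2$. As $P\neq P'$, the maps $\alpha$ and $\beta$ induce different rational self maps of $\mathbf{P}^2$. Choose general vectors $v_1,\dots,v_{19}\in K^3$, and consider the $57$ nonzero vectors $\alpha v_j,\beta v_j,v_j$. By the three properties just listed, no $\alpha v_i$ is proportional to any of the other $56$. Since $d\geq 56$, there is a product $H_i$ of $d$ linear forms which vanishes at those $56$ vectors but not at $\alpha v_i$. Then $T(H_i)(v_j)\neq 0$ if and only if $i=j$. It follows that $\rank T\geq 19$, which is a contradiction.
\end{proof}

We can now describe the field extensions which preserve injectivity.

\begin{definition}
A field extension $K$ of $k_0$ \emph{satisfies condition} $(\ast)$ if $K/k_0$ is regular and $\Phi$ is injective on $K^2$.
\end{definition}

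\begin{proposition}\label{prop:step}
Suppose that $K$ satisfies condition $(\ast)$.
\begin{enumerate}
    \item\label{item:rational} The rational function field $K(\tau)$ satisfies condition $(\ast)$.
    \item\label{item:fiber} If $a\in K\setminus\Phi(K^2)$, then $C_a$ is a smooth curve, the field $L=K(C_a)$ satisfies condition $(\ast)$, and
    \[
        \Phi(L^2)\cap K=\Phi(K^2)\cup\{a\}.
    \]
\end{enumerate}
\end{proposition}
\begin{proof}
By Corollary \ref{cor:genus} for $\mathbf{P}^1_{\overline{K}}$, two distinct elements of $K(\tau)^2$ with the same value are constant. They would then lie in $K^2$, which proves \eqref{item:rational}.

For \eqref{item:fiber}, we first check smoothness. The degree $d$ part of $\Phi$ is a squarefree binary form. Hence $C_a$ is smooth along the line $z=0$, and $\Phi$ has finitely many critical points. A singular point $Q$ of $C_a$ over $\overline{K}$ is one of these critical points, so its coordinates are algebraic over $k_0$. Then so is $a=\Phi(Q)$, and as $K/k_0$ is regular we get $a\in k_0$. Differentiating $a=\Phi(Q)$ with respect to $t_{10}$ and $t_{01}$, and using that $Q$ is critical, we find
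\[
    Q=(\partial a/\partial t_{10},\,\partial a/\partial t_{01})\in k_0^2.
\]
This contradicts $a\notin\Phi(K^2)$. Thus $C_a$ is a smooth plane curve. In particular it is geometrically integral, so $L$ is regular over $K$ and hence over $k_0$.

We now apply Proposition \ref{prop:rigid} over $\overline{K}$, noting that a constant element of $L^2$ lies in $K^2$. Suppose that $P,P'\in L^2$ are distinct and have the same value. They are not both constant, since $\Phi$ is injective on $K^2$. They are not both nonconstant, since both would then be equal to $\xi$. So one of them is $\xi$ and the other lies in $K^2$, which again contradicts $a\notin\Phi(K^2)$. Therefore $L$ satisfies $(\ast)$.

Finally, suppose that $P\in L^2\setminus K^2$ and that $b=\Phi(P)$ lies in $K$. Choose $P'\in\overline{K}^2$ with $\Phi(P')=b$. Proposition \ref{prop:rigid} gives $P=\xi$, and so $b=a$.
\end{proof}

\section{Proofs of results}\label{sec:proofs}

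We now prove the theorems of \S\ref{sec:intro}, starting with the explicit example.

\begin{proof}[Proof of Theorem \ref{thm:example}]
Every finite subextension of $K/k(t)$ is separable and has degree prime to $\ell$. The polynomials $x^p-t$ and $x^\ell-t$ are irreducible over $k(t)$, the first is inseparable, and the second has degree $\ell$. So neither has a root in $K$, and $0\notin f(K)$.

Conversely, let $a\in K\setminus f(K)$. The absolute Galois group of $K$ is a pro-$\ell$ group, and $\deg f=p+\ell$ is prime to $\ell$. By Lemma \ref{lem:critical} we have $a=f(\alpha)$, where $\alpha\notin K$ is a root of
\[
    f'(x)=\ell x^{\ell-1}(x^p-t).
\]
As $\alpha\neq 0$, we have $\alpha^p=t$. Therefore $a=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cofinite}]
It is clear that \eqref{item:all} implies \eqref{item:some}. The field $K$ is ample by Lemma \ref{lem:ample}. If \eqref{item:some} holds, then after subtracting a constant from $f$ we may assume that $0\notin f(K)$. By Remark \ref{rem:degree} we have $K\neq K^{\perf}\neq\overline{K}$, which is \eqref{item:neither}.

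Assume \eqref{item:neither}, and let $p$ be the characteristic of $K$. Choose $t\in K$ which is not a $p$th power. The absolute Galois group of $K$ is a nontrivial pro-$\ell$ group, so $K$ has a cyclic extension $L$ of degree $\ell$. The $\ell$th roots of unity generate a separable extension of $K$ of degree less than $\ell$, and therefore lie in $K$. By Kummer theory we may write $L=K(\theta)$ with $u=\theta^\ell\in K$.

Let $S\subset K$ be finite. If $S$ is empty we take $f=x$. Otherwise, after a translation we may assume that $S=\{s_1,\dots,s_n\}$ with $s_1=0$. Put $w=x^p-t$ and $m=(n-1)(\ell-1)$. For $\varepsilon\in K$ we define
\[
    f_\varepsilon=w-u^{-1}x^\ell w^m\prod_{i=1}^n(w-\varepsilon^ps_i)\in K[x].
\]

\begin{claim}\label{claim:attained}
For every $\varepsilon\in K$, the image $f_\varepsilon(K)$ contains $K\setminus\varepsilon^pS$.
\end{claim}
\begin{proof}
The degree of $f_\varepsilon$ is $\ell+p(m+n)=\ell+p+p\ell(n-1)$, which is prime to $\ell$. The derivative of $w$ is zero, so
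\[
    f_\varepsilon'=-\ell u^{-1}x^{\ell-1}w^m\prod_{i=1}^n(w-\varepsilon^ps_i).
\]
Let $\alpha$ be a nonzero root of $f_\varepsilon'$. As $s_1=0$, we have $w(\alpha)=\varepsilon^ps_i$ for some $i$, and then $f_\varepsilon(\alpha)=\varepsilon^ps_i$. The claim now follows from Lemma \ref{lem:critical}.
\end{proof}

\begin{claim}\label{claim:omitted}
For infinitely many $\varepsilon\in K$, the image $f_\varepsilon(K)$ is disjoint from $\varepsilon^pS$.
\end{claim}
\begin{proof}
For each $i$ we have a factorization
\[
    f_\varepsilon-\varepsilon^ps_i=-u^{-1}(w-\varepsilon^ps_i)R_i(\varepsilon,x),
    \qquad
    R_i(z,x)=x^\ell w^m\prod_{j\neq i}(w-z^ps_j)-u.
\]
The polynomial $R_i$ is monic in $x$, and
\[
    R_i(0,x)=(xw^{n-1})^\ell-u=\Nm(xw^{n-1}-\theta).
\]
Any two conjugates of $xw^{n-1}-\theta$ differ by a nonzero constant, so they are coprime. By Proposition \ref{prop:deform}, there are infinitely many $\varepsilon$ for which no $R_i(\varepsilon,x)$ has a root in $K$.

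The factor $w-\varepsilon^ps_i$ has a root in $K$ only if $t+\varepsilon^ps_i$ is a $p$th power. If this held for two different values $\varepsilon_1,\varepsilon_2$, then $(\varepsilon_1-\varepsilon_2)^ps_i$ would be a $p$th power. The same would follow for $s_i$, and hence for $t$. So we need to discard at most $n$ further values of $\varepsilon$.
\end{proof}

Choose a nonzero $\varepsilon$ as in Claim \ref{claim:omitted}. By the two claims, the polynomial $f=\varepsilon^{-p}f_\varepsilon$ satisfies $f(K)=K\setminus S$. This proves \eqref{item:all}.
\end{proof}

It remains to construct the bijections in characteristic $0$. We return to the notation of \S\ref{sec:generic}.

\begin{proof}[Proof of Theorem \ref{thm:bijection}]
By Corollary \ref{cor:base} and Proposition \ref{prop:step}\eqref{item:rational}, the rational function fields $K_0=k_0(\tau)$ and $k_0(x,y)$ satisfy condition $(\ast)$. Put $\Sigma=\tau+S\subset K_0$.

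We claim that $\Phi(K_0^2)$ is disjoint from $\Sigma$. Suppose that $\Phi(P)=\tau+s$ with $P\in K_0^2$ and $s\in S$. Embed $K_0$ in $k_0(x,y)$ over $k_0$ by sending $\tau$ to $\Phi(x,y)-s$. The image of $P$ has the same value as $(x,y)$, so it is equal to $(x,y)$. This is impossible, because $K_0$ has transcendence degree $1$ over $k_0$.

Call an extension $L$ of $K_0$ \emph{admissible} if it satisfies $(\ast)$ and $\Phi(L^2)\cap\Sigma=\emptyset$. We have shown that $K_0$ is admissible, and the union of a chain of admissible fields is admissible. If $L$ is admissible and $a\in L$ lies in neither $\Sigma$ nor $\Phi(L^2)$, then by Proposition \ref{prop:step}\eqref{item:fiber} the field $L(C_a)$ is admissible, and $\Phi$ takes the value $a$ on it.

Given an admissible field $L$, choose a well ordering of $L\setminus\Sigma$. Apply the preceding step to each element in turn, skipping those which have already become values of $\Phi$ and taking unions at limit ordinals. This produces an admissible field $L^+\supset L$ with $L\setminus\Sigma\subset\Phi((L^+)^2)$. Define $K_{n+1}=K_n^+$ and $K=\bigcup_nK_n$. Then $K$ is admissible, and $\Phi$ is a bijection from $K^2$ onto $K\setminus\Sigma$. The field $K$ is regular over $k_0$, and hence over $k$. The polynomial $f=\Phi-\tau$ has the required property.
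\end{proof}

\begin{remark}
If $k=\mathbf{Q}$ and $d$ is odd, then the field $K$ can be embedded in $\mathbf{R}$. Indeed, all fields in the construction are countable, and $K_0$ embeds in $\mathbf{R}$. An embedding of $L$ extends to $L(C_a)$, since we may choose a real number $x$ which is transcendental over $L$ and then solve the equation $\Phi(x,y)=a$, which has odd degree in $y$. Thus some subfield of $\mathbf{R}$ admits a polynomial bijection $K\times K\to K$ of degree $57$.
\end{remark}

\end{document}
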